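\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,geometry}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Singular integrals and rectifiability]{When does $L^2$-boundedness imply rectifiability in a family of singular integral operators?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_t(z)=(\Re z)^{2N-1}/|z|^{2N}+t(\Re z)^{2n-1}/|z|^{2n}$ and $R=N/n>1$. Call $t$ exceptional if the associated operator is $L^2$-bounded on some non-rectifiable set of finite length. We find all $t$ for which the permutations of $K_t$ are non-negative. We prove that every exceptional $t$ satisfies $cR^{-1/2}\log^{-4}(2R)\le|t|\le\min\{R^{1/2},CR^{1/4}\}$, which proves and strengthens a conjecture of Chunaev, Mateu and Tolsa. Conversely, all $t\in[-cR^{1/6},-R^{-1/2}]$ are exceptional, so the lower bound is optimal up to the logarithm. For $(n,N)=(1,2)$ the exceptional set contains $[-9/8,-1/2]$ and is contained in $[-45/32,-1/8)$.
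\end{abstract}
\maketitle

\section{Introduction}

Write $z=x+iy$. By a \emph{kernel} we mean an odd smooth function on $\C\setminus\{0\}$, homogeneous of degree $-1$. For a kernel $K$ and a measure $\mu$, put
$$
T_{K,\varepsilon}f(z)=\int_{|z-w|\ge\varepsilon}K(z-w)f(w)\,d\mu(w),\qquad
\Theta_\mu=\sup_{z,r}\frac{\mu(B(z,r))}{r}.
$$
We call $T_K$ bounded on $L^2(\mu)$ if the $T_{K,\varepsilon}$ are uniformly bounded there. A set is \emph{rectifiable} if countably many Lipschitz graphs cover $\HH$-almost all of it. It is \emph{purely unrectifiable} if its rectifiable subsets are $\HH$-null.

The \emph{permutations} of $K$ on a triangle with side vectors $u_1+u_2+u_3=0$ are
$$
p_K=-\sum_{i<j}K(u_i)K(u_j).
$$
For $K=x/|z|^2$ they equal $c^2/4$, where the Menger curvature $c$ is the reciprocal of the circumradius. Integrating over the vertices against $\mu^3$ gives $p_K(\mu)$ and $c^2(\mu)$. Melnikov and Verdera \cite{MV} related $c^2(\mu)$ to the Cauchy transform. The link with rectifiability is due to David and L\'eger.

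\begin{theoremA}[\cite{L}]\label{A}
A Borel set $E$ with $\HH(E)<\infty$ and $c^2(\HH\lfloor E)<\infty$ is rectifiable.
\end{theoremA}

Chousionis, Mateu, Prat and Tolsa \cite{CMPT} proved that $L^2$-boundedness implies rectifiability for $\kappa_n=x^{2n-1}/|z|^{2n}$. Chunaev then studied
$$
K_t=\kappa_N+t\kappa_n,\qquad 1\le n<N,\qquad R:=N/n .
$$
Let $\EE(n,N)$ be the set of \emph{exceptional} $t$: those for which $T_{K_t}$ is bounded on $L^2(\HH\lfloor E)$ for some non-rectifiable Borel set $E$ with $0<\HH(E)<\infty$.

\begin{theoremA}[\cite{Ch}]\label{B}
For $R\le2$ let $t_1=-\frac12(3+\sqrt{9-4R})$ and $t_2=2-R$. For $R\ge2$ let $t_2=(R-2)\sqrt{N-2n}$ and $t_1=-\frac12\big(3+t_2+\sqrt{(3+t_2)^2-4R}\big)$. If $t=0$ or $t\notin(t_1,t_2)$, then $p_{K_t}\ge0$ and $t\notin\EE(n,N)$. For these $t$, a set $E$ of finite length with $p_{K_t}(\HH\lfloor E)<\infty$ is rectifiable.
\end{theoremA}

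Later progress concerns the pair $(1,2)$. Chunaev, Mateu and Tolsa \cite{CMT1,CMT2} proved that $\EE(1,2)\subset[-\sqrt2,-t_0]$ for an unspecified $t_0>0$. In \cite{CMT1} they conjectured that $p_{\kappa_N}\le R\,p_{\kappa_n}$ and that no $t$ with $|t|>\sqrt R$ is exceptional. To our knowledge, the only exceptional values known were $t=-1$ (Huovinen \cite{H}) and, for $(1,2)$, $t=-3/4$ (Jaye and Nazarov \cite{JN}; see \cite{MP} for higher dimensions).

\section{Main results}

We begin with the exact range of non-negativity. Put
$$
A(X)=(1+X)(N+nX),\qquad B(X)=2(N+nX)^2-2(N-n)^2X-A(X),
$$
$$
t_*=\sup\big\{X\,(1+A(X)/|B(X)|)^{n-N}:\ X>0,\ B(X)<0\big\},\qquad \sup\varnothing:=0.
$$

\begin{theorem}\label{T1}
We have $p_{K_t}\ge0$ on all triangles if and only if $t\le-R$, $t=0$ or $t\ge t_*$. If $N\le4n$, then $t_*=0$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $C$ such that $t\notin\EE(n,N)$ in each of the following cases:
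\begin{itemize}
\item[(a)] $t\le-R$, $t=0$ or $t\ge t_*$;
\item[(b)] $|t|>\min\{R^{1/2},CR^{1/4}\}$;
\item[(c)] $|t|\le C^{-1}R^{-1/2}\log^{-4}(2R)$;
\item[(d)] $|t+1|>C(R-1)$;
\item[(e)] $(n,N)=(1,2)$, and $t<-45/32$ or $t\ge-1/8$.
\end{itemize}
In case {\rm(a)}, every Borel set $E$ of finite length with $p_{K_t}(\HH\lfloor E)<\infty$ is rectifiable.
\end{theorem}

\begin{theorem}\label{T3}
There is an absolute constant $c>0$ such that, in each of the following cases, $T_{K_t}$ is bounded on $L^2(\HH\lfloor E)$ for some purely unrectifiable $E$ with $0<\HH(E)<\infty$:
\begin{itemize}
\item[(a)] $-1\le t\le-\prod_{j=n}^{N-1}(1-\frac1{2j})$, and in particular $-1\le t\le-R^{-1/2}$;
\item[(b)] $-cR^{1/6}\le t<-1$;
\item[(c)] $(n,N)=(1,2)$ and $-9/8\le t\le-1/2$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{T2} and \ref{T3} match in two respects. As $R\to\infty$, the distance from $0$ to $\EE(n,N)$ is $R^{-1/2+o(1)}$. For $R\le2$, the diameter of $\EE(n,N)$ is comparable to $R-1$. The endpoints of $\EE(n,N)$ are not determined here; see Section~\ref{S6}.
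\end{remark}

\begin{remark}
For $t<-1$ the kernel $-K_t$ has everywhere the same sign as $\Re(1/z)$. By Theorem~\ref{T3}, this does not suffice for rectifiability.
\end{remark}

\section{Auxiliary results}

Constants implicit in $\lesssim$ and $\approx$ are absolute in this section. Write a kernel as
$$
K=\frac{\phi(s)}x=\frac{k(\omega)}z,\qquad s=\frac yx,\qquad \omega=\frac{\bar z}z\in\mathbb T,
$$
and call $\phi$ its \emph{profile}. The profile of $\kappa_m$ is $W^{-m}$, where $W=1+s^2$. On a non-degenerate triangle, a subscript $j$ means evaluation at the side $u_j$. Brackets denote divided differences at the nodes $s_j$ (for $\phi$) or $\omega_j$ (for $k$). Put $\Pi=W_1W_2W_3$ and
$$
P_{K,L}=-\frac1{2p_{\kappa_1}}\sum_{i\ne j}K(u_i)L(u_j),\qquad P_K=P_{K,K}.
$$

\begin{lemma}\label{L1}
If no side is vertical, then
\begin{equation}\label{slope}
P_K=\Pi\big(\phi[1,3]\phi[2,3]-\phi_3\phi[1,2,3]\big)=\Pi\,\phi_1\phi_2\phi_3\,(1/\phi)[1,2,3],
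\end{equation}
where the last expression requires $\phi_j\neq0$. For $L=l(\omega)/z$ and any non-degenerate triangle,
\begin{equation}\label{circle}
P_{K,L}=-2\omega_1\omega_2\omega_3\big(k[1,3]l[2,3]+k[2,3]l[1,3]-k_3l[1,2,3]-l_3k[1,2,3]\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1=a(1,s_1)$, $u_2=b(1,s_2)$ and $\lambda=a/(a+b)$, so that $s_3=\lambda s_1+(1-\lambda)s_2$. With $V=(s_3-s_1)(s_2-s_3)$, every function $g$ satisfies
\begin{equation}\label{gap}
\lambda g_1+(1-\lambda)g_2-g_3=V g[1,2,3].
\end{equation}
Now
\begin{align*}
ab\,p_K&=(1-\lambda)\phi_1\phi_3+\lambda\phi_2\phi_3-\phi_1\phi_2\\
&=-(\phi_1-\phi_3)(\phi_2-\phi_3)-\phi_3\big(\lambda\phi_1+(1-\lambda)\phi_2-\phi_3\big).
\end{align*}
Apply \eqref{gap} to $1/\phi$ in the first line and to $\phi$ in the second. For $\kappa_1$ the value is $V/\Pi$, and \eqref{slope} follows.

The computation is algebraic, so it remains valid with $(z,\bar z,\omega,k)$ in place of $(x,y,s,\phi)$. For $\kappa_1$ we have $k=(1+1/\omega)/2$ and $k[1,3]k[2,3]-k_3k[1,2,3]=-1/(4\omega_1\omega_2\omega_3)$. Polarization gives \eqref{circle}.
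\end{proof}

Thus $P_{K,L}$ extends continuously to $\mathbb T^3$, and $|P_{K,L}|\lesssim\|k\|_{C^2}\|l\|_{C^2}$.

Let $\MM$ be the class of non-zero positive measures with bounded, compactly supported density with respect to area. For $\mu\in\MM$, Fubini's theorem gives
\begin{equation}\label{sym}
\langle K,L\rangle_\mu:=\int(K*\mu)(L*\mu)\,d\mu=\frac1{12}\iiint P_{K,L}\,c^2\,d\mu^3 .
\end{equation}
Put $\|K\|_\mu=\|K*\mu\|_{L^2(\mu)}$. Then $12\|\kappa_1\|_\mu^2=c^2(\mu)$ and
\begin{equation}\label{C2}
\|K\|_\mu\lesssim\|k\|_{C^2}\|\kappa_1\|_\mu .
\end{equation}
For real $L$, the integral of $P_L$ in \eqref{sym} is non-negative even if $P_L$ changes sign. We exploit this by subtracting such terms, as is done in three-point semidefinite bounds \cite{BV}.

Call a real kernel $K$ \emph{coercive} if
$$
\|\kappa_1\|_\mu^2\le C_K\big(\|K\|_\mu^2+\Theta_\mu^2\,\mu(\C)\big)\qquad\text{for all }\mu\in\MM .
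$$

\begin{lemma}\label{L2}
If $K$ is coercive, then every compactly supported $\mu$ with $\Theta_\mu<\infty$ satisfies
$$
c^2(\mu)\le C_K'\Big(\sup_\varepsilon\|T_{K,\varepsilon}1\|^2_{L^2(\mu)}+\Theta_\mu^2\,\mu(\C)\Big).
$$
\end{lemma}

\begin{proof}
Let $\varphi_\varepsilon$ be the normalized indicator of $B(0,\varepsilon)$ and $\mu_\varepsilon=\mu*\varphi_\varepsilon\in\MM$. Then $\Theta_{\mu_\varepsilon}\le\Theta_\mu$. We have $|K*\varphi_\varepsilon|\le C/\varepsilon$, and $|K*\varphi_\varepsilon(w+h)-K(w)|\le C\varepsilon/|w|^2$ for $|h|\le\varepsilon$, $|w|\ge3\varepsilon$. Hence $|K*\mu_\varepsilon(z+h)-T_{K,\varepsilon}1(z)|\le C\Theta_\mu$ for $|h|\le\varepsilon$. Apply coercivity to $\mu_\varepsilon$ and let $\varepsilon\to0$, using Fatou's lemma.
\end{proof}

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $s_1,s_2,s_3$, and let $\kappa_j'(x,y)=\kappa_j(y,x)$. By \cite[Lemma~2]{Ch}, $2P_{\kappa_1,\kappa_2}=\sum_j1/W_j$. This, \eqref{slope} and the substitution $s_j\mapsto1/s_j$ give
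\begin{equation}\label{table}
\begin{gathered}
\Pi=(1-e_2)^2+(e_1-e_3)^2,\qquad 2\Pi P_{\kappa_1,\kappa_2}=3+2e_1^2-4e_2+e_2^2-2e_1e_3,\\
\Pi P_{\kappa_2}=2+e_1^2-e_2,\qquad \Pi P_{\kappa_2'}=2e_3^2+e_2^2-e_1e_3,\\
P_{\kappa_1'}=1,\qquad P_{\kappa_1',\kappa_2'}=\tfrac32-P_{\kappa_1,\kappa_2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{L3}
Let $K$ be a real kernel that vanishes on the vertical axis. Suppose that $\phi>0$ and that $(1/\phi)''$ is non-negative with finitely many zeros. Then $\|\kappa_1\|_\mu\le C_K\|K\|_\mu$ on $\MM$.
\end{lemma}

\begin{proof}
By \eqref{slope}, $P_K\ge0$. For finite slopes, $P_K$ vanishes only if $s_1=s_2=s_3$ is a zero of $(1/\phi)''$. If only $u_3$ is vertical, then $P_K=W_1W_2\phi_1\phi_2>0$. So the zero set $Z$ of $P_K$ lies in the union of finitely many such diagonal points and the set $Z_0$ of triples with at least two vertical directions.

Take $L_1=4\kappa_2-\kappa_1$ and $L_2=4\kappa_2'-5\kappa_1'$. On $Z_0$, let $w$ be the value of $1/W$ for the remaining direction. By \eqref{table}, $P_{\kappa_2}=0$, $P_{\kappa_1,\kappa_2}=w/2$ and $P_{\kappa_2'}=2-w$ there. Hence $P_{L_1}+P_{L_2}=-2$ on $Z_0$.

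For each zero $s$ of $(1/\phi)''$, add a kernel whose profile $\psi$ is supported very near $s$, with $\psi(s)=1$, $\psi'(s)=0$ and $\psi''(s)$ large. Its $P$ vanishes on $Z_0$ and at the other diagonal points of $Z$, and equals $-\frac12W^3\psi''(s)$ at $(s,s,s)$.

We obtain real kernels $L_i$ with $\sum P_{L_i}<0$ on $Z$. By compactness, $CP_K-\sum P_{L_i}\ge\epsilon$ on $\mathbb T^3$ for some $C,\epsilon>0$. Now use \eqref{sym}.
\end{proof}

\begin{lemma}\label{L4}
For $\mu\in\MM$,
$$
\|\kappa_2-\tfrac{15}{64}\kappa_1\|_\mu\le\tfrac{75}{64}\|\kappa_1\|_\mu,\qquad \|\kappa_2\|_\mu\ge0.128\,\|\kappa_1\|_\mu .
$$
\end{lemma}

\begin{proof}
Let $L=\kappa_2-\frac{15}{64}\kappa_1$ and $L'=\kappa_2'-\frac43\kappa_1'$. Expanding with \eqref{table} gives
\begin{multline*}
512\,\Pi\big((\tfrac{75}{64})^2-P_L\big)=11(1-5e_2)^2+\tfrac13(e_1-45e_3)^2\\
+\tfrac{1208}3(e_1^2-3e_2)+520(e_2^2-3e_1e_3)
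\end{multline*}
and
$$
\Pi\big(327P_{\kappa_2}+36P_{\kappa_1,\kappa_2}-10-72P_{L'}\big)=570+105(e_1^2-3e_2)+6(6e_1-e_3)^2 .
$$
Both right-hand sides are non-negative by Newton's inequalities. By \eqref{sym}, the first identity gives the first claim. The second gives $10\le327\rho^2+36\rho$ for $\rho=\|\kappa_2\|_\mu/\|\kappa_1\|_\mu$, so $\rho\ge0.128$.
\end{proof}

The next lemma is the inequality conjectured in \cite{CMT1}.

\begin{lemma}\label{L5}
$p_{\kappa_N}\le R\,p_{\kappa_n}$.
\end{lemma}

\begin{proof}
By continuity we may assume that no side is vertical. Label the sides so that $0<\lambda<1$ in \eqref{gap}. Let
$$
\chi(u)=\lambda1_{u<W_1}+(1-\lambda)1_{u<W_2}-1_{u<W_3}.
$$
Then $\chi$ is supported in $[1,\Pi]$ and $(u-W_3)\chi(u)\ge0$. By \eqref{slope} and \eqref{gap}, $P_{\kappa_m}/m=V^{-1}\Pi^{1-m}\int\chi(u)u^{m-1}du$. Therefore
$$
\frac{P_{\kappa_m}}m-\frac{P_{\kappa_{m+1}}}{m+1}=\frac1{V\Pi^m}\int\chi(u)(\Pi-u)u^{m-1}du
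\ge\Big(\frac{W_3}\Pi\Big)^{m-1}\Big(1-\frac{P_{\kappa_2}}2\Big).
$$
The last factor is non-negative, since $2+e_1^2-e_2\le2+2\sum s_j^2\le2\Pi$.
\end{proof}

We next study linear changes of variables. If $S$ is linear and invertible, then $\|K\circ S\|_\mu=\|K\|_{S_\#\mu}$. Put $\gamma_M(x,y)=\kappa_1(x,\sqrt M\,y)$. The following is an analogue for general measures of Murai's bound for Lipschitz graphs \cite{Mu}.

\begin{lemma}\label{L6}
$\|\gamma_M\|_\mu\lesssim M^{1/4}\|\kappa_1\|_\mu$ for $M\ge1$ and $\mu\in\MM$.
\end{lemma}

\begin{proof}
For $0\le q<1$ let $C_q=1/(z-q\bar z)$ and $g(q)=\prod_j(1-q\omega_j)^{-1}$. Formula \eqref{circle} with $k=1/(1-q\omega)$ and $l=1/(\omega-r)$ gives
$$
P_{C_q,\overline{C_r}}=2(1-qr)^2g(q)\overline{g(r)} .
$$
By the Hermite--Genocchi formula, $g(q)=\mathbb E(1-q\zeta)^{-3}$, where $\zeta$ is uniformly distributed in the triangle with vertices $\omega_j$. Also $\int_0^12(1-r)(1-rw)^{-3}dr=(1-w)^{-1}$ for $|w|<1$. Since $|1-q\zeta|\ge\Re(1-q\zeta)\ge1-q$,
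$$
(1-q)^5|g(q)|^2\le\mathbb E\frac{1-q}{|1-q\zeta|^2}\le\mathbb E\Re\frac1{1-q\zeta}=\Re\int_0^12(1-r)g(qr)\,dr .
$$
By \eqref{sym} and the Cauchy--Schwarz inequality,
$$
(1-q)^3\|C_q\|_\mu^2\le8\|C_0\|_\mu\int_0^1(1-r)\|C_{qr}\|_\mu\,dr .
$$
Let $Y=\sup_{q\le q_0}(1-q)^{3/2}\|C_q\|_\mu$, where $q_0<1$. As $1-qr\ge1-r$, we get $Y^2\le16Y\|C_0\|_\mu$. So $\|C_q\|_\mu\le16(1-q)^{-3/2}\|C_0\|_\mu$ for all $q$. Finally, $\|C_0\|_\mu^2=2\|\kappa_1\|_\mu^2$, and $\gamma_M=(1-q)\Re C_q$ when $\sqrt M=(1+q)/(1-q)$.
\end{proof}

\begin{lemma}\label{L7}
The kernels $\kappa_m^*(x,y)=\kappa_m(x,y/\sqrt m)$ are bounded in $C^2(\mathbb T)$, uniformly in $m$. For $m\ge1$ and $\mu\in\MM$,
$$
\|\kappa_m^*\|_\mu\approx\|\kappa_1\|_\mu,\qquad\|\kappa_m\|_\mu\approx\|\gamma_m\|_\mu,\qquad\|\kappa_m-\kappa_{m+1}\|_\mu\lesssim m^{-1}\|\gamma_m\|_\mu .
$$
\end{lemma}

\begin{proof}
The profiles $(1+s^2/m)^{-m}$ converge to $e^{-s^2}$, together with their derivatives, uniformly against any polynomial weight. So $\kappa_m^*$ converges in $C^2(\mathbb T)$ to the kernel with profile $e^{-s^2}$. Lemma~\ref{L3} applies to this limit and to each $\kappa_m^*$. With \eqref{C2}, this gives the first relation, and a change of variables gives the second. The same change turns $m(\kappa_m-\kappa_{m+1})$ into the kernel with profile $s^2(1+s^2/m)^{-m-1}$. These kernels also converge in $C^2(\mathbb T)$, so \eqref{C2} gives the third.
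\end{proof}

The last two lemmas are needed only for Theorem~\ref{T2}(c). They rely on a theorem of Tolsa.

\begin{theoremA}[{\cite[Chapter 19]{T}}]\label{C}
If $\mu$ is finite and $\Theta_\mu<\infty$, then
$$
\int\!\!\int_0^\infty\Big|\frac{\mu(B(z,r))}r-\frac{\mu(B(z,2r))}{2r}\Big|^2\frac{dr}r\,d\mu(z)\lesssim Q(\mu):=c^2(\mu)+\Theta_\mu^2\,\mu(\C).
$$
\end{theoremA}

\begin{lemma}\label{L8}
Let $\mu\in\MM$ and $j\ge0$. The integral of $c^2\,d\mu^3$ over the triangles whose shortest side is at most $2^{-j}$ times the longest is $\lesssim(1+j)^22^{-j}Q(\mu)$.
\end{lemma}

\begin{proof}
Assume $j\ge1$. For fixed $z$ put $a_r=\mu(B(z,r))/r$ and $b_r=r^{-1}\int_{B(z,r)}\omega(w-z)\,d\mu(w)$. Let $\vartheta$ be the angle at $z$ of the triangle $(z,w_1,w_2)$. Then
$$
D(r,\rho):=a_ra_\rho-\Re b_r\overline{b_\rho}=\frac2{r\rho}\int_{B(z,r)}\int_{B(z,\rho)}\sin^2\vartheta\,d\mu(w_2)\,d\mu(w_1)\ge0
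$$
and
\begin{equation}\label{lor}
2D(r,\rho)=D(r,r)+D(\rho,\rho)+|b_r-b_\rho|^2-(a_r-a_\rho)^2 .
\end{equation}
Below we integrate against $\frac{dr}r\,d\mu(z)$. Since $c=2\sin\vartheta/|w_1-w_2|$, the integrals of $D(r,r)$ and $D(r,2r)$ are $\lesssim c^2(\mu)$. By \eqref{lor} and Theorem~\ref{C}, the integral of $|b_r-b_{2r}|^2$ is $\lesssim Q(\mu)$. Telescoping and using \eqref{lor} again, we see that the integral of $D(r,2^jr)$ is $\lesssim j^2Q(\mu)$.

On the other hand, a triangle with $|w_1-z|\le2^{-j}|w_2-z|$ enters this last integral with weight $2^j\sin^2\vartheta/|w_2-z|^2\gtrsim2^jc^2$.
\end{proof}

\begin{lemma}\label{L9}
For $\mu\in\MM$,
$$
|\langle\kappa_N,\kappa_n\rangle_\mu|\le CR^{1/2}\log^4(2R)\,\|\kappa_N\|_\mu^2+C_{n,N}\Theta_\mu^2\,\mu(\C),
$$
where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\delta=R^{-1/2}$. The substitution $(x,y)\mapsto(y,x/\sqrt N)$ turns $\kappa_N$ into $K(x,y)=\kappa_N^*(y,x)$, and $\kappa_n$ into $L/\delta$, where $L(x,y)=\kappa_n^*(y/\delta,x)$. By Lemma~\ref{L7}, $\|K\|^2_\mu\approx c^2(\mu)$. So it suffices to prove
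\begin{equation}\label{goal}
\iiint|P_{K,L}|\,c^2\,d\mu^3\lesssim\log^4(2R)\,c^2(\mu)+C_\delta\Theta_\mu^2\,\mu(\C).
\end{equation}

Put $q=\frac{1-\delta}{1+\delta}$ and $\Phi(\omega)=\frac{\omega-q}{1-q\omega}$, and write $\kappa_n^*(y,x)=l_0(\omega)/z$. Then $l=F\circ\Phi$, where $F(\omega)=(1+q\omega)l_0(\omega)/(1+q)$ satisfies $\|F\|_{C^2}\lesssim1$. Let $\rho_j=\max\{\delta,|\sin\arg u_j|\}\approx|1-q\omega_j|$. We have $|\Phi[i,j]|\lesssim\delta/(\rho_i\rho_j)$ and $|\Phi[1,2,3]|\lesssim\delta/(\rho_1\rho_2\rho_3)$. The chain rules
$$
l[i,j]=F[i,j]\,\Phi[i,j],\qquad l[1,2,3]=F[1,2]\,\Phi[1,2,3]+F[1,2,3]\,\Phi[1,3]\,\Phi[2,3],
$$
with $F$ taken at the nodes $\Phi(\omega_j)$, give the same bounds for $l$. Since $k(1)=0$, we also have $|k_3|\lesssim\rho_3$. So \eqref{circle} yields $|P_{K,L}|\lesssim1/\rho_{\rm med}$, where $\rho_{\rm med}$ is the median of the $\rho_j$.

For integers $0\le m\le i\le\log_2(1/\delta)$, consider the triangles with
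$$
2^{-i-1}<\rho_{\rm med}\le2^{-i},\qquad 2^{-m-1}<\max_j\rho_j\le2^{-m}.
$$
The map $S(x,y)=(x,2^my)$ changes their sides by factors in $[1,\sqrt2]$, so it multiplies $c^2$ by a factor $\approx4^m$. If $i\ge m+3$, comparing the heights of the sides shows that the steepest side is at most $2^{m-i+2}$ times the longest. Also, $c^2(S_\#\mu)\lesssim2^mc^2(\mu)$ by Lemma~\ref{L6}. Apply Lemma~\ref{L8} to $S_\#\mu$ with $j=\max\{0,i-m-3\}$. These triangles contribute to \eqref{goal} at most a constant times
$$
2^i\,4^{-m}\,(1+i-m)^22^{m-i}\,\big(2^mc^2(\mu)+C_\delta\Theta_\mu^2\,\mu(\C)\big).
$$
Summing over $i$ and $m$ proves \eqref{goal}.
\end{proof}

\section{Examples}

Here $K$ is a real kernel and constants may depend on it. We use the big piece theorem of Nazarov, Treil and Volberg \cite{NTV} in the following form.

\begin{theoremA}[{\cite[Proposition 4.2]{MMT}}]\label{D}
Let $\mu\neq0$ have compact support and $\Theta_\mu<\infty$. If $\sup_\varepsilon|T_{K,\varepsilon}1|\in L^2(\mu)$, then $T_K$ is bounded on $L^2(\mu\lfloor F)$ for some $F$ with $\mu(F)>0$.
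\end{theoremA}

For $\sigma\in\MM$ let $G(\sigma)=\{z:\sigma(B(z,r))>r\text{ for some }r>0\}$. The next construction is modelled on that of Jaye and Nazarov \cite{JN}.

\begin{proposition}\label{P1}
Suppose that for some $\Theta$ and every $\eta>0$ there is $\sigma\in\MM$ with $\Theta_\sigma\le\Theta$ and $\|K\|_\sigma^2<\eta\,\sigma(G(\sigma))$. Then $T_K$ is bounded on $L^2(\HH\lfloor E)$ for some purely unrectifiable $E$ with $0<\HH(E)<\infty$.
\end{proposition}

\begin{proof}
A \emph{copy} of $\sigma$ at $w$ is $\lambda$ times its image under $z\mapsto w+\lambda z$, with $\lambda>0$. Copies preserve $\Theta_\sigma$, the values of $K*\sigma$, and the hypothesis. So we may take $\sigma(\C)=1$. Repeat the measure with $\eta=2^{-j}$ exactly $\lceil1/\sigma(G(\sigma))\rceil$ times, for $j=1,2,\dots$. This gives a sequence $\sigma_0,\sigma_1,\dots$ with
$$
\sum\|K\|_{\sigma_k}^2<\infty,\qquad\sum p_k=\infty,\qquad p_k:=\sigma_k(G(\sigma_k)).
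$$

\emph{Construction.} Let $\mu_0=\sigma_0$. Given $\mu_k\in\MM$, with density at most $D_k$, take a small dyadic number $\ell_k$. In each dyadic square $Q$ of side $\ell_k$, replace $\mu_k\lfloor Q$ by a copy of $\sigma_{k+1}$ of the same mass at the centre $z_Q$. Call the result $\mu_{k+1}$.

Each copy lies within $O(\ell_k^2)$ of its centre. If $z$ in the copy corresponds to $\zeta\in\operatorname{spt}\sigma_{k+1}$, then
$$
K*\mu_{k+1}(z)=K*\sigma_{k+1}(\zeta)+K*\mu_k(z_Q)+O(\ell_k\log(1/\ell_k)).
$$
Indeed, another square $Q'$ causes an error $O(\ell_k^3/|z_Q-z_{Q'}|^2)$, and $K*(\mu_k\lfloor Q)=O(\ell_k)$. These constants depend only on $\mu_k$ and $\sigma_{k+1}$. Since $K$ is odd, $\int K*\sigma_{k+1}\,d\sigma_{k+1}=0$. So for small $\ell_k$,
$$
\|K\|^2_{\mu_{k+1}}\le\|K\|^2_{\mu_k}+\|K\|^2_{\sigma_{k+1}}+2^{-k}.
$$
We also require that $\ell_k\le\ell_{k-1}/100$, that $10D_k\ell_k\le2^{-k}$, and that the copies lie within $\ell_k/10$ of the centres. All later measures then stay away from the boundaries of the squares of side $\ell_k$ and give them the same masses as $\mu_k$. So $\mu_k$ converges weakly to a compactly supported probability measure $\mu$ with the same property.

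\emph{Densities.} If $m\ge k$ and $\ell_k\le r\le\ell_{k-1}$, then $\mu_m(B(z,r))\le\mu_k(B(z,3r))\le C\Theta r$, because the larger disc meets boundedly many copies. The ranges $r\le\ell_{m-1}$ and $r\ge\ell_0$ are similar. Thus $\Theta_{\mu_m},\Theta_\mu\le C\Theta$. Also $\mu(B(z,\ell_k))\le9D_k\ell_k^2$, so the lower density of $\mu$ is zero everywhere.

Let $H_k$ be the union of the squares of side $\ell_k$ that meet the copies of $G(\sigma_k)\cap\operatorname{spt}\sigma_k$. Then $\mu(H_k\cap Q)\ge p_k\mu(Q)$ for every square $Q$ of side $\ell_{k-1}$. Since $\sum p_k=\infty$, almost every $z$ lies in infinitely many $H_k$. If $z\in H_k$, some copy gives mass greater than $r$ to a disc $B(z',r)$ with $|z-z'|\le\sqrt2\ell_k$. This forces $\ell_k<1/(\pi D_k)<r<\ell_{k-1}$, so $\mu(B(z,4r))>r$.

Hence the upper density of $\mu$ lies between two positive constants almost everywhere. By \cite[Theorem 6.9]{Ma}, $\mu$ is comparable to $\HH\lfloor F$ for a Borel set $F$. This set has zero lower density, so it is purely unrectifiable.

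\emph{Boundedness.} We use a standard Cotlar argument. Let $\nu=\mu_m$, $z\in\operatorname{spt}\nu$ and $\varepsilon>0$, and take truncations with respect to $\nu$. Let $r$ be the first of the numbers $4^j\varepsilon$, $j\ge0$, for which $\Delta=B(z,4r)$ satisfies $\nu(\Delta)\le16\nu(B(z,r))$. Summing a geometric series gives $|T_{K,\varepsilon}1(z)-T_{K,4r}1(z)|\le C\Theta$.

Take a $1/r$-Lipschitz function $\varphi$ with $1_{B(z,r)}\le\varphi\le1_{B(z,2r)}$. On its support, $K*(\nu\lfloor\Delta^c)=T_{K,4r}1(z)+O(\Theta)$. By antisymmetry,
$$
\Big|\int\varphi\,K*(\nu\lfloor\Delta)\,d\nu\Big|\le C\nu(\Delta)^2/r\le C\Theta\int\varphi\,d\nu .
$$
Averaging against $\varphi\,d\nu$ gives $|T_{K,\varepsilon}1(z)|\le16M_\nu(K*\nu)(z)+C\Theta$, where $M_\nu$ is the centred maximal operator. So the maximal truncations are bounded in $L^2(\mu_m)$, uniformly in $m$.

Smooth truncations differ from sharp ones by $O(\Theta)$, and any finite family of them converges uniformly as $m\to\infty$. Hence $\sup_\varepsilon|T_{K,\varepsilon}1|\in L^2(\mu)$. Theorem~\ref{D} provides $E\subset F$.
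\end{proof}

For $t<-1$ we build $\sigma$ from horizontal segments, as did Huovinen \cite{H}. In the rest of this section, $\tau=-t>1$ and $K=\tau\kappa_n-\kappa_N$. For $y\neq0$, convolution in $x$ with $K(\cdot,y)$ is the operator $S_y$ with symbol $-i\pi\sgn(\xi)\,\m(|y\xi|)$, where
$$
\m=\tau\m_n-\m_N,\qquad \m_j(u)=\frac2\pi\int_0^\infty\frac{x^{2j-1}\sin x}{(x^2+u^2)^j}\,dx .
$$
By residues, $\m_j$ is $e^{-u}$ times a polynomial, and $\m_j(0)=1$. In particular $\m_1=e^{-u}$ and $\m_2=(1-u/2)e^{-u}$. Define $S_0$ by the same symbol. The $S_y$ are uniformly bounded on $L^2(\mathbb R)$ and strongly continuous in $y$.

Fix $h>0$ and put $a_k=\m(0)+(-1)^k\m(kh)$. For a $2\pi$-periodic $f$ with Fourier coefficients $c_k$, let
$$
v=\sum_{k\ne0}-i\sgn(k)\,a_{|k|}c_ke^{ikx},\qquad I(f)=\sum_{k\ge1}\frac{a_k}k|c_k|^2 .
$$
Call $f$ \emph{balanced} if it is bounded and non-negative, its mean $\fint f$ is $1$, and $fv=0$ almost everywhere.

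\begin{lemma}\label{L10}
The functional $I$ attains its minimum over the probability measures on the circle. Every minimizer has a balanced density.
\end{lemma}

\begin{proof}
$I$ is the energy with kernel $-\m(0)\log|2\sin\frac x2|+U(x)$, where $U$ is smooth and even and $\m(0)>0$. It is lower semicontinuous, so a minimizer $\nu$ exists, and $\nu$ has no atoms. Perturbing by $x\mapsto x+\epsilon g(x)$ gives, for all smooth periodic $g$,
\begin{equation}\label{EL}
\iint\Big(\frac{\m(0)}2\cot\frac{x-x'}2-U'(x-x')\Big)\big(g(x)-g(x')\big)\,d\nu(x)\,d\nu(x')=0 .
\end{equation}
As is customary for equilibrium measures, take $g=\cot\frac{x-\zeta}2$ with $\Im\zeta>0$, and put $\Gamma(\zeta)=\int g\,d\nu$. The identity $\cot(a-b)(\cot a-\cot b)=-1-\cot a\cot b$ yields
$$
\m(0)(1+\Gamma^2)=-4\int(U'*\nu)\,g\,d\nu=O(1+|\Gamma|).
$$
For the last step, subtract from the Lipschitz function $U'*\nu$ its value at $\Re\zeta$. Thus $\Gamma$ is bounded. Its imaginary part is the Poisson integral of $\nu$, so $\nu$ has a bounded density $f$. Now \eqref{EL} reads $\fint gvf=0$ for all $g$.
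\end{proof}

\begin{proposition}\label{P2}
If, for some $h$, a balanced $f$ has $\fint f^3>4$, then $K$ satisfies the hypothesis of Proposition~\ref{P1}.
\end{proposition}

\begin{proof}
Choose $1<p<3$ with $\theta:=2\fint(f/2)^p>1$. Fix a large $\Lambda$ and put $\Lambda'=\Lambda\|f\|_\infty$. Consider finite sums of \emph{rows},
$$
\nu=\sum_jF_j(x)\,dx\otimes\delta_{y_j},
$$
with distinct heights $y_j$ and compactly supported densities $0\le F_j\le\Lambda'$. The \emph{field} on row $j$ is $\Psi_j=\sum_lS_{y_j-y_l}F_l$. Write $F_j'=F_j1_{\{F_j<\Lambda\}}$ and $F_j''=F_j-F_j'$, and put
$$
\mathcal I=\sum\int\Psi_j^2F_j,\qquad\Sigma=\sum\int F_j^p,\qquad\Sigma'=\sum\int(F_j')^p .
$$
Let $\Xi$ be the supremum of $\nu(Q)/\operatorname{side}(Q)$ over axis-parallel squares.

\emph{Splitting.} Replace row $j$ by two rows: $F_j''+\frac12F_j'f(x/\ell)$ at height $y_j$, and $\frac12F_j'f(x/\ell+\pi)$ at height $y_j+h\ell$. The new densities are at most $\Lambda'$. Let $\ell\to0$.

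Suppose that $F$ is bounded with compact support, $g$ is periodic and square integrable with mean zero, $b\in\mathbb R$ and $y\ne0$. Then, in $L^2(\mathbb R)$,
$$
S_{b\ell}\big(Fg(\cdot/\ell)\big)-F\cdot(S_bg)(\cdot/\ell)\to0,\qquad S_{y+b\ell}\big(Fg(\cdot/\ell)\big)\to0 .
$$
For $g=e^{ikx}$ this is dominated convergence on the Fourier side. The general case follows by approximation.

So, up to $o(1)$ in $L^2$, the fields on the two new rows are $\Psi_j+\frac\pi2F_j'v(x/\ell)$ and $\Psi_j+\frac\pi2F_j'v(x/\ell+\pi)$. Each added term vanishes almost everywhere on the set where the corresponding density is positive, because $fv=0$ and $F_j'F_j''=0$. The sum of the two new densities tends weak-$*$ to $F_j$. Hence $\mathcal I$ and the total mass tend to their old values, while $\Sigma$ tends to $\Sigma+(\theta-1)\Sigma'$.

The new $\Xi$ is at most $\max\{2\Lambda',\Xi+o(1)\}$. Indeed, a square smaller than half the least gap between old rows meets at most two new rows. For larger squares, use that the integrals of the summed densities over intervals converge uniformly.

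\emph{Iteration.} Start with the single row $1_{[0,1]}$, for which $\Sigma=1$ and $\mathcal I=\mathcal I_0$, say. Split repeatedly as long as $\Sigma'\ge1/2$. Choose each $\ell$ so small that $\Sigma$ increases by at least $(\theta-1)/4$, and that throughout
$$
\nu(\C)<2,\qquad\mathcal I<\mathcal I_0+1,\qquad\Xi<3\Lambda'.
$$
Since $\Sigma\le2(\Lambda')^{p-1}$, the process stops. At that moment $\Sigma-\Sigma'\ge1/2$, so $\sum\int F_j''\ge\frac12(\Lambda')^{1-p}$.

\emph{Thickening.} Replace each $\delta_{y_j}$ by the uniform probability measure on $[y_j,y_j+\ell]$, and divide by $\Lambda$. This gives $\sigma\in\MM$ with $\Theta_\sigma\le6\|f\|_\infty$. By strong continuity, $\|K\|_\sigma^2\to\Lambda^{-3}\mathcal I$ as $\ell\to0$.

If $x$ is a Lebesgue point of $F_j$ with $F_j(x)\ge\Lambda$, then $\{x\}\times[y_j,y_j+\ell]\subset G(\sigma)$ for small $\ell$. So $\liminf\sigma(G(\sigma))\ge\frac12\|f\|_\infty^{1-p}\Lambda^{-p}$. For small $\ell$ the ratio $\|K\|_\sigma^2/\sigma(G(\sigma))$ is therefore $O(\Lambda^{p-3})$, which tends to $0$ as $\Lambda\to\infty$.
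\end{proof}

\section{Proof of Theorems 1, 2 and 3}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $-R<t<0$, negative permutations are exhibited in \cite[Example~1]{Ch}. For all other $t$, the profile $\phi=W^{-N}+tW^{-n}$ has no zeros. By \eqref{slope}, $p_{K_t}\ge0$ is then equivalent to $\phi^3(1/\phi)''=2\phi'^2-\phi\phi''\ge0$. With $d=N-n$ and $X=tW^d$, differentiation gives
$$
2\phi'^2-\phi\phi''=2W^{-2N-2}\big(A(X)+s^2B(X)\big).
$$
For $t=0$, both $A$ and $B$ are positive.

For $t\le-R$, put $Y=-(N+nX)\ge0$. Then $0\le A=Y(Y+d)/n\le Y^2+Yd$, and $B\ge Y^2-Yd+2d^2>0$.

For $t>0$, we have $A>0$. The condition fails exactly when $B(X)<0$ and $W>1+A(X)/|B(X)|$ for some $s$. As $t=XW^{-d}$, this means $t<t_*$.

Finally, $B=n(2n-1)X^2-\beta X+N(2N-1)$ with $\beta=2d^2-4nN+N+n$. If $N\le4n$, then $\beta\le\frac12nN+N+n\le2nN$. So $B\ge(nX-N)^2$ for $X>0$, and $t_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
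We show that $K_t$ is coercive in each case. In (b), (d) and (e) we use the triangle inequality, as in \cite{CMT1}. Note that $\|\kappa_1\|_\mu\le C_m\|\kappa_m\|_\mu$ by Lemma~\ref{L3}.

(a) By the previous proof, $1/|\phi|$ is convex. It is rational and not affine, so Lemma~\ref{L3} applies to $K_t$ or $-K_t$.

(b) Lemma~\ref{L5} gives $\|\kappa_N\|_\mu\le R^{1/2}\|\kappa_n\|_\mu$. Lemma~\ref{L7}, and Lemma~\ref{L6} after a change of variables, give
$$
\|\kappa_N\|_\mu\approx\|\gamma_N\|_\mu\lesssim R^{1/4}\|\gamma_n\|_\mu\approx R^{1/4}\|\kappa_n\|_\mu .
$$
Now use $\|K_t\|_\mu\ge|t|\|\kappa_n\|_\mu-\|\kappa_N\|_\mu$.

(c) By Lemma~\ref{L9},
$$
\|K_t\|_\mu\|\kappa_N\|_\mu\ge\langle K_t,\kappa_N\rangle_\mu\ge\tfrac12\|\kappa_N\|_\mu^2-C_{n,N}\Theta_\mu^2\,\mu(\C).
$$

(d) For $R\ge2$ this follows from (b) if $C\ge3$. For $R\le2$, Lemmas~\ref{L6} and~\ref{L7} give
$$
\|\kappa_N-\kappa_n\|_\mu\lesssim\sum_{m=n}^{N-1}m^{-1}\|\gamma_m\|_\mu\lesssim(R-1)\|\kappa_n\|_\mu .
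$$
Now write $K_t=(1+t)\kappa_n+(\kappa_N-\kappa_n)$.

(e) Lemma~\ref{L4} covers $t<-45/32$ and $|t|<0.128$, and (a) covers $t\ge0$.

Let $E$ have finite length. Its upper density is finite almost everywhere. So, up to a null set, $E$ is a countable union of compact sets $F$ such that $\mu=\HH\lfloor F$ has $\Theta_\mu<\infty$. If $T_{K_t}$ is bounded on $L^2(\HH\lfloor E)$, then $\sup_\varepsilon\|T_{K_t,\varepsilon}1\|_{L^2(\mu)}<\infty$. In case (a) the same holds if $p_{K_t}(\HH\lfloor E)<\infty$, by the Melnikov--Verdera inequality
$$
\|T_{K,\varepsilon}1\|^2_{L^2(\mu)}\le\tfrac13p_K(\mu)+C_K\Theta_\mu^2\,\mu(\C),
$$
valid when $p_K\ge0$ (see \cite[Lemma 3.3]{CMPT} and \cite[Section 5]{Ch}). By Lemma~\ref{L2} and Theorem~\ref{A}, each $F$ is rectifiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) We replace the disc of \cite{JN} by the ellipse $D=\{x^2+\alpha y^2<1\}$. Ellipses play a similar role for anisotropic energies in \cite{El}.

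For $z\in D$, the two values of $r$ with $z-re^{i\vartheta}\in\partial D$ have sum
$$
\frac{2(x\cos\vartheta+\alpha y\sin\vartheta)}{\cos^2\vartheta+\alpha\sin^2\vartheta}.
$$
Integrating in polar coordinates around $z$, and using that $\phi$ is even, we get
$$
K_t*1_D(z)=2xJ(\alpha),\qquad J(\alpha)=\int_{\mathbb R}\frac{\phi(s)}{1+\alpha s^2}\,ds .
$$
The measure $\sigma$ with density $\max\{1,\sqrt\alpha\}1_D$ has $\Theta_\sigma\le4$ and $G(\sigma)\supset D$. As $\alpha\to\infty$, $\sqrt\alpha J(\alpha)\to\pi(1+t)\ge0$. As $\alpha\to0$, $J(\alpha)\to b_N+tb_n$, where $b_j=\int W^{-j}ds$. This limit is non-positive because $b_{j+1}/b_j=1-\frac1{2j}$. Hence $\inf_\alpha\max\{1,\sqrt\alpha\}|J(\alpha)|=0$, and Proposition~\ref{P1} applies. The last claim in (a) follows from $(1-\frac1{2j})^2\le\frac j{j+1}$.

In (b) and (c), let $f$ be a minimizer from Lemma~\ref{L10}. By Propositions~\ref{P1} and~\ref{P2}, it suffices to choose $h$ so that $\fint f^3>4$. Measures and norms on the circle are normalized.

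(b) First,
$$
|1-\m_j(u)|\le2\sqrt j\,u,\qquad|\m_j(u)|\le\frac2{\pi\sqrt j\,u}.
$$
The first bound follows from $1-(1+u^2/x^2)^{-j}\le\min\{1,ju^2/x^2\}$. The second follows by parts, since $x^{2j-1}/(x^2+u^2)^j$ is unimodal with maximum at most $1/(2\sqrt ju)$.

Take $h=2/\sqrt N$ and $\delta=R^{-1/2}$. Then $|a_k|\lesssim\tau$ for all $k$, and
\begin{equation}\label{odd}
a_k=\tau(1-\m_n(kh))-(1-\m_N(kh))\le4k\tau\delta-\tfrac23\qquad(k\text{ odd}).
\end{equation}
Suppose that $\fint f^3\le4$ and that $\tau^3\delta\le c^3$, with $c$ small. Then $a_1\le-1/3$. Put $f^\pi=f(\cdot+\pi)$, $F=(f+f^\pi)/2$ and $O=\{ff^\pi>0\}$.

We first bound $|O|$. Let $O_\epsilon=\{\min(f,f^\pi)>\epsilon\}$ and $\psi=1_{O_\epsilon}\sgn\cos(x-x_0)$. This function has only odd frequencies. Averaging over $x_0$, we can ensure $|\widehat\psi(1)|\ge\frac2\pi|O_\epsilon|$. Both $f\pm\epsilon\psi$ are probability densities, so minimality and \eqref{odd} give
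$$
0\le I(\psi)\le2\tau\delta|O_\epsilon|-\tfrac8{3\pi^2}|O_\epsilon|^2 .
$$
Hence $|O|\lesssim\tau\delta$.

The function $\frac12(f^3+(f^\pi)^3)$ equals $4F^3$ off $O$ and is at least $F^3$ on $O$. For $F\ge0$,
$$
4F^3-12F+8\ge(F-1)^2,\qquad F^3-12F+8\ge(F-1)^2-10 .
$$
Since $\fint F=1$ and $\fint f^3\le4$, integration gives $\|F-1\|_2^2\le10|O|\lesssim\tau\delta$.

Split $v=v_e+v_o$ into even and odd frequencies. Then $\|v_e\|_2\lesssim\tau\|F-1\|_2$ and $\|v_o\|_2\lesssim\tau$. Almost everywhere on $\{F>0\}$, either $v(x)=0$ or $v(x+\pi)=0$, so $|v_o|=|v_e|$ there. The set $\{F=0\}$ has measure at most $\|F-1\|_2^2$. Hence $\|v_o\|_1\lesssim\tau\|F-1\|_2$. Treating odd and even $k$ separately, we get
$$
|I(f)|\lesssim\|v_o\|_1\sum_{k\ge1}\frac{|c_k|}k+\tau\|F-1\|_2^2\lesssim(\tau^3\delta)^{1/2}.
$$
But $I(f)\le I(1+\cos x)=a_1/4\le-1/12$. This is a contradiction if $c$ is small enough.

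(c) By (a), we may assume $\tau=1+\epsilon$ with $0<\epsilon\le1/8$. Here
$$
M(u):=\m(u)/\m(0)=e^{-u}\big(1+u/(2\epsilon)\big).
$$
Since $M(1)\ge5/e>11/6$, we can choose $h>1$ with $M(h)=11/6$. Then $M(2h)=e^{-h}(\frac{11}3-e^{-h})<1.22$, and $M(kh)\le\frac{11}6ke^{1-k}<1$ for $k\ge3$. So $a_1=-\frac56\epsilon$, and $0<a_k<2.22\,\epsilon$ for $k\ge2$.

Compare $f$ with the density $\pi\cos_+x$. Its first Fourier coefficient is $\pi/4$, its $2j$-th is $\pm1/(4j^2-1)$, and its other odd ones vanish. Since $\sum_{j\ge1}\frac1{2j(4j^2-1)^2}<0.057$,
$$
-\tfrac56|c_1|^2\le I(f)/\epsilon\le-\tfrac56\cdot\tfrac{\pi^2}{16}+2.22\cdot0.057 .
$$
Thus $|c_1|>0.68$. H\"older's inequality gives $|c_1|^3\le\big(\fint f^3\big)\big(\fint\cos_+^{3/2}\big)^2$, and $\fint\cos_+^{3/2}=\frac1{2\pi}\mathrm B(\frac54,\frac12)<0.279$. Therefore $\fint f^3>0.68^3/0.279^2>4$.
\end{proof}

\section{Concluding remarks}\label{S6}

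For every $t$ in Theorem~\ref{T2}, Lemma~\ref{L2} applies to all restrictions of a measure $\mu$ with $\Theta_\mu<\infty$. So if $T_{K_t}$ is bounded on $L^2(\mu)$, then $c^2(\mu\lfloor Q)\le C\mu(Q)$ for all squares $Q$. This is the curvature criterion for boundedness of the Cauchy transform on $L^2(\mu)$. Corollary~1 and Theorem~2 of \cite{CMT2} thus hold with $t_0=1/8$.

A complete description of $\EE(n,N)$ remains open. Ellipses suggest that $\EE(1,2)=[-1,-1/2]$, but Theorem~\ref{T3}(c) disproves this. For $(1,2)$ the undecided values are $[-45/32,-9/8)\cup(-1/2,-1/8)$. For large $R$ we have proved
$$
R^{1/6}\lesssim\sup\{|t|:t\in\EE(n,N)\}\lesssim R^{1/4},
$$
and we do not know the correct exponent. Nor do we know whether a positive $t$ can be exceptional when $t_*>0$.

\begin{thebibliography}{99}
\bibitem{BV} C. Bachoc, F. Vallentin, \emph{New upper bounds for kissing numbers from semidefinite programming}, J. Amer. Math. Soc. 21 (2008).
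\bibitem{El} J. A. Carrillo, J. Mateu, M. G. Mora, L. Rondi, L. Scardia, J. Verdera, \emph{The ellipse law: Kirchhoff meets dislocations}, Comm. Math. Phys. 373 (2020).
\bibitem{CMPT} V. Chousionis, J. Mateu, L. Prat, X. Tolsa, \emph{Calder\'on--Zygmund kernels and rectifiability in the plane}, Adv. Math. 231 (2012).
\bibitem{Ch} P. Chunaev, \emph{A new family of singular integral operators whose $L^2$-boundedness implies rectifiability}, arXiv:1601.07319.
\bibitem{CMT1} P. Chunaev, J. Mateu, X. Tolsa, \emph{Singular integrals unsuitable for the curvature method whose $L^2$-boundedness still implies rectifiability}, arXiv:1607.07663.
\bibitem{CMT2} P. Chunaev, J. Mateu, X. Tolsa, \emph{A family of singular integral operators which control the Cauchy transform}, arXiv:1803.02854.
\bibitem{H} P. Huovinen, \emph{A nicely behaved singular integral on a purely unrectifiable set}, Proc. Amer. Math. Soc. 129 (2001).
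\bibitem{JN} B. Jaye, F. Nazarov, \emph{Three revolutions in the kernel are worse than one}, arXiv:1307.3678.
\bibitem{L} J. C. L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. 149 (1999).
\bibitem{MMT} H. Martikainen, M. Mourgoglou, X. Tolsa, \emph{Improved Cotlar's inequality in the context of local $Tb$ theorems}, arXiv:1512.02950.
\bibitem{MP} J. Mateu, L. Prat, \emph{$L^2$-bounded singular integrals on a purely unrectifiable set in $\mathbb R^d$}, Ann. Fenn. Math. 46 (2021).
\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{MV} M. S. Melnikov, J. Verdera, \emph{A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs}, Internat. Math. Res. Notices (1995).
\bibitem{Mu} T. Murai, \emph{A Real Variable Method for the Cauchy Transform, and Analytic Capacity}, Lecture Notes in Math. 1307, Springer, 1988.
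\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin}, arXiv:1401.2479.
\bibitem{T} X. Tolsa, \emph{Rectifiable measures, square functions involving densities, and the Cauchy transform}, Mem. Amer. Math. Soc. 245 (2017), no.~1158.
\end{thebibliography}
\end{document}
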